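# A positive branching rule for Koornwinder polynomials, and Koornwinder processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a tableau formula for the branching coefficients of the six-parameter Koornwinder polynomials. Its weights are explicit products. They are positive for all $q,t\in(0,1)$ in the orthogonality domain, provided one boundary parameter is nonpositive. Macdonald's tableau formula, King's formula for symplectic characters and the $q$-Whittaker formula conjectured by Nteka are limiting cases. We then classify the analytic multiplicative functions that act positively on the Koornwinder basis. These results yield Koornwinder processes, the type $BC$ analogue of Macdonald processes, with their Markov dynamics and exact moment formulas.

## 1. Introduction

Macdonald processes [BC] rest on the nonnegativity of the branching and Pieri coefficients of Macdonald polynomials. Nteka [N] began a parallel theory for particles restricted by a wall, using Koornwinder polynomials with five of their six parameters set to zero. We prove the two positivity statements needed to restore the other five.

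### 1.1 Notation

Throughout, $q,t\in[0,1)$, and $\{a,b,c,d\}$ is a multiset in the open unit disc that is closed under complex conjugation. Let $\Lambda_n$ be the set of partitions with at most $n$ parts.

The Koornwinder polynomials $K_\lambda(x_1,\dots,x_n)$, $\lambda\in\Lambda_n$, are Laurent polynomials that are *invariant*, meaning unchanged by permutations and inversions of the variables. They are unitriangular in the orbit sums $m_\lambda$ for the dominance order. They are orthogonal on the torus $\mathbb T^n$ for the weight [Ko]
$$\Delta_n=\prod_i\frac{(x_i^{\pm2};q)_\infty}{(ax_i^{\pm1},bx_i^{\pm1},cx_i^{\pm1},dx_i^{\pm1};q)_\infty}\prod_{i<j}\frac{(x_i^{\pm1}x_j^{\pm1};q)_\infty}{(tx_i^{\pm1}x_j^{\pm1};q)_\infty}.$$
Their coefficients are rational in the parameters and symmetric in $a,b,c,d$. By Gram–Schmidt they are continuous on the domain above.

The branching coefficients are defined by
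$$K_\lambda(x_1,\dots,x_{n-1},z)=\sum_{\mu\in\Lambda_{n-1}}K_{\lambda/\mu}(z)\,K_\mu(x_1,\dots,x_{n-1}).\tag{1}$$
They satisfy $K_{\lambda/\mu}(z)=K_{\lambda/\mu}(1/z)$. They vanish unless $\mu\preceq\lambda$, which means that $\mu\subset\lambda$ and each column of $\lambda/\mu$ has at most two boxes [Rai, DE].

For a continuous invariant function $F$ on $\mathbb T^n$, the Pieri coefficients are
$$M_F(\mu,\lambda)=\langle FK_\mu,K_\lambda\rangle/\|K_\lambda\|^2.\tag{2}$$
When $F=\prod_{i=1}^n f(x_i)$ we write $M_f^{(n)}$.

We use two sign conditions.

* **(−)** One of $a,b,c,d$ is real and $\le0$. We call it $d$.
* **(+)** One of $a,b,c,d$ is real and $\ge0$.

Both hold when one parameter is zero. Both also hold for the usual Hecke algebra parametrization, in which $a,c>0>b,d$.

### 1.2 Previous results

The best general result on (1) is the explicit formula of van Diejen and Emsiz [DE], which builds on work of Okounkov [O], Mimachi [Mi] and Rains [Rai]. It expands $K_{\lambda/\mu}(z)$ in the basis
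$$\langle z;a\rangle_r=\prod_{l=0}^{r-1}(z+z^{-1}-aq^l-a^{-1}q^{-l}).$$
For $0<a<1$ these polynomials change sign on $(0,1)$, and they diverge as $a\to0$. The formula therefore shows the sign of $K_{\lambda/\mu}(z)$ only in special situations, such as $z=aq^l$ or the Jacobi limit $q\to1$. Alcove walk formulas [RY] and their recent compressions [CGR] give expansions in monomials rather than the expansion (1).

Pattern formulas are known in degenerate cases. These include symplectic characters [Ki] and $q=0$ with vanishing boundary parameters [WZ]. For $t=a=b=c=d=0$, a pattern formula was conjectured in [N, §2.5]. Ravinder [Rav] later proved a pattern formula for the graded characters of type $C$ local Weyl modules, which are Macdonald polynomials at $t=0$ [LNSSS]. We claim no priority for that special case.

Processes with a wall have been built from symplectic characters [WW, CM], from Nteka's polynomials [N], and from Koornwinder polynomials at the principal specialization [GH]. Already for symplectic characters, [CM] raises the problem of classifying the specializations that give positive measures.

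To our knowledge, Theorems 1–4 are new for general $q,t$.

### 1.3 The formula

Let $\lambda\in\Lambda_n$, $\mu\in\Lambda_{n-1}$ and $\mu\preceq\lambda$. An *admissible filling* of $\lambda/\mu$ is a semistandard filling by the three letters $-<0<+$ such that

* no $-$ lies in row $n$, and
* each $0$ is the only box of $\lambda/\mu$ in its column.

The *content* of the box in row $i$ and column $k$ is $t^{n-i}q^{k-1}$. For an admissible filling $T$, let $T_-,T_0,T_+$ be the lists of contents of the boxes carrying each letter. Put $r=|T_0|$, and let $\kappa$ be the union of $\mu$ with the boxes filled by $-$ or $0$. Both $\kappa/\mu$ and $\lambda/\kappa$ are horizontal strips.

Set
$$h=\frac{abcd}{t},\qquad z_r=zq^r,\qquad g(x)=\frac{1-qx}{1-x},\qquad S(x)=\frac{g(x)}{g(tx/q)},\qquad \sigma(x)=S(x/t).$$
Macdonald's branching coefficient for a horizontal strip $\alpha/\beta$ is [Mac, VI.6]
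$$\psi_{\alpha/\beta}=\prod\sigma\big(q^{k-j}t^{\beta'_j-\beta'_k}\big).\tag{3}$$
The product is over $j<k$ such that column $k$ meets the strip and column $j$ does not. Define also
$$w_r^+(y)=\frac{(1-hy)(1-aby)(1-acy)(1-bcy)}{(1-hy^2)(1-thy^2)}\cdot\frac{z_r-dy}{1-abcz_ry},$$
$$w_r^-(y)=\frac{(1-y)(1-ady/t)(1-bdy/t)(1-cdy/t)}{(1-hy^2)(1-hy^2/t)}\cdot\frac{1-abcz_ry/t}{z_r-dy/t},$$
$$w_r^0(y)=\frac{y}{(1-abcz_{r-1}y)\big(1-dy/(tz_{r-1})\big)},$$
$$C_r=\prod_{l=0}^{r-1}\frac{(1-az_l)(1-bz_l)(1-cz_l)}{z_l}\Big(1-\frac{d}{tz_l}\Big).$$
The weight of $T$ is
$$\begin{aligned}\operatorname{wt}(T)={}&C_r\,\psi_{\lambda/\kappa}\,\psi_{\kappa/\mu}\prod_{\epsilon\in\{-,0,+\}}\ \prod_{y\in T_\epsilon}w_r^\epsilon(y)\prod_{\{y,y'\}\subset T_+}S(hyy')\prod_{\{y,y'\}\subset T_-}S(hyy'/t)\\&\times\prod_{x\in T_0}\Bigg[\prod_{y\in T_+}\frac{g(hxy)}{g(x/(ty))}\prod_{y\in T_-}\frac{g(x/y)}{g(hxy/q)}\Bigg].\end{aligned}\tag{4}$$

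**Theorem 1.** As rational functions of $z$ and the six parameters,
$$K_{\lambda/\mu}(z)=\sum_{T\text{ admissible}}\operatorname{wt}(T).$$

Iterating (1) writes $K_\lambda$ as a sum over tableaux of shape $\lambda$ with product weights.

**Theorem 2.** Assume (−).

1. If $q,t>0$ and $0<z\le1$, then every weight (4), after cancellation of common factors, is finite and strictly positive.
2. For all $q,t\in[0,1)$ and $z>0$, we have $K_{\lambda/\mu}(z)>0$ whenever $\mu\preceq\lambda$. In particular, $K_\lambda>0$ on $(0,\infty)^n$.
3. If $c=d=0$ and $a,b\le0$, then all Laurent coefficients of $K_{\lambda/\mu}(z)$ are nonnegative.

*Example.* Take $n=2$, $\lambda=(2,0)$, $\mu=\varnothing$ and $a=b=c=d=0$.

| Filling | Weight |
|---|---|
| $+\,+$ | $z^2$ |
| $-\,+$ | $(1+q)(1-t)^2/(1-qt)$ |
| $0\,+$ | $t(1+q)$ |
| $-\,-$ | $(1-t)(1-qt)z^{-2}$ |
| $-\,0$ | $t(1-t)(1+q)z^{-2}$ |
| $0\,0$ | $t^2z^{-2}$ |

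### 1.4 Positive multipliers and processes

Up to a constant, every strictly positive real-analytic function on the circle with $f(x)=f(1/x)$ factors uniquely as $f(x)=\phi(x)\phi(1/x)$. Here $\phi$ is holomorphic and zero-free near the closed unit disc, has real Taylor coefficients, and satisfies $\phi(0)=1$.

**Theorem 3.** Assume (−) and (+), and let $f(x)=\phi(x)\phi(1/x)$ be as above. If
$$\phi(x)=e^{\gamma x}\prod_j\frac{(t\alpha_jx;q)_\infty}{(\alpha_jx;q)_\infty}\prod_j(1+\beta_jx),\tag{5}$$
where $\gamma\ge0$, $\alpha_j,\beta_j\in[0,1)$ and $\sum_j(\alpha_j+\beta_j)<\infty$, then $M_f^{(n)}(\mu,\lambda)\ge0$ for all $n,\mu,\lambda$. When $q,t>0$, the converse also holds.

Fix arbitrary $x_1,\dots,x_N>0$. Call $f$ *allowed* if $\phi$ has the form (5) with all $\alpha_j<\min_i x_i^{\pm1}$. On arrays $\varnothing=\lambda^0\preceq\lambda^1\preceq\dots\preceq\lambda^N$ with $\lambda^n\in\Lambda_n$, define the *Koornwinder process*
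$$\mathbb P_f(\lambda^1,\dots,\lambda^N)=\frac{M_f^{(N)}(\varnothing,\lambda^N)}{f(x_1)\cdots f(x_N)}\prod_{n=1}^NK_{\lambda^n/\lambda^{n-1}}(x_n).\tag{6}$$

**Theorem 4.** Assume (−) and (+), and let $f,\tilde f$ be allowed.

1. $\mathbb P_f$ is a probability measure, and these measures are consistent as $N$ varies.
2. Update an array $(\lambda^n)$ to $(\nu^n)$ in the order $n=1,\dots,N$, choosing $\nu^n$ with probability proportional to $M^{(n)}_{\tilde f}(\lambda^n,\nu^n)K_{\nu^n/\nu^{n-1}}(x_n)$. This Markov step is well defined and sends $\mathbb P_f$ to $\mathbb P_{f\tilde f}$. Under repeated steps started from $\mathbb P_f$, each level is itself a Markov chain.
3. Let $q>0$, and let $D$ be Koornwinder's difference operator in $N$ variables, with eigenvalues $E_\lambda$ (see §5.2). If all $\alpha_j<q^k\min_ix_i^{\pm1}$, then
$$\mathbb E_f\big[E_{\lambda^N}^{\,k}\big]=\frac{D^k\prod_if(x_i)}{\prod_if(x_i)}.$$

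We do not know whether the sign conditions can be removed from Theorems 2(2), 3 and 4.

## 2. A rational identity

In Sections 2 and 3, the parameters and $z$ are independent indeterminates. Put
$$\bar u=\frac1{hu},\qquad u^*=\frac1{thu},\qquad [u]=u^{-1}+hu,$$
$$R(u,y)=q^{-1}g(u/y)\,g(huy)=\frac{[qu]-[y]}{[u]-[y]},$$
$$v(u)=\frac{(1-hu)(1-abu)(1-acu)(1-adu)}{a(1-hu^2)(1-thu^2)}.$$
Directly from the definitions,
$$g(1/x)\,g(x/q)=q,\qquad S(x)=q^{-1}g(x)\,g\big(1/(tx)\big)=S\big(1/(tx)\big).\tag{7}$$
These imply
$$\begin{gathered}S(huy)S(hu^*y)=R(u,y)R(u^*,y)=S(huy)S(hu\bar y),\\ S(huy)=R(u,y)\quad\text{if }u=u^*.\end{gathered}\tag{8}$$
All expressions in (8) are unchanged under $y\mapsto\bar y$.

Substitution gives $w_r^+(\bar y)=w_r^-(y)$. We also have
$$\frac{w_r^+(u)}{v(u)}=a\cdot\frac{1-bcu}{1-adu}\cdot\frac{z_r-du}{1-abcz_ru}.$$
Under $u\mapsto u^*$, the two fractions on the right become their reciprocals, multiplied by $bc/(ad)$ and $d/(abc)$ respectively. When $abcd\,u^2=1$, the right side equals $1$. Hence
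$$w_r^+(u)w_r^+(u^*)=v(u)v(u^*),\qquad w_r^+(u)=v(u)\quad\text{if }u=u^*.\tag{9}$$

Consider sums of the form
$$\sum_{I\subset\{1,\dots,m\}}\ \sum_{u_i\in\{y_i,\bar y_i\},\,i\in I}G_r\prod_{i\in I}w_r(u_i)\prod_{\substack{i,j\in I\\ i<j}}S(hu_iu_j)\prod_{i\in I,\ k\notin I}R(u_i,y_k),\qquad r=m-|I|.\tag{10}$$
We use two instances:

* $U_m(y_1,\dots,y_m)$ has $w_r=v$ and $G_r=\langle z;a\rangle_r$.
* $W_m(y_1,\dots,y_m)$ has $w_r=w_r^+$ and $G_r=C_r\prod_{k\notin I}w_r^0(y_k)$.

The first sum appears in [DE]. The individual terms of the second have extra poles whose positions move with $r$, but these poles cancel in the sum.

**Proposition 5.** $U_m=W_m$ for every $m\ge0$.

*Proof.* We use induction and a Liouville argument. Both sums equal $1$ for $m=0$. Both are symmetric and unchanged under each substitution $y_i\mapsto\bar y_i$. Regard them as rational functions of $y_1$. Every pole of every term in $\mathbb C^\times$ is simple.

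A function invariant under a reflection cannot have a simple pole along the fixed divisor of that reflection. So neither sum has a pole at $hy_1^2=1$, at $y_1=y_j$, or at $y_1=\bar y_j$. Up to the symmetries, three kinds of poles remain.

*(i) The poles at $y_1=y_1^*$.* Only terms with $u_1=y_1$ contribute. By (9), $w_r$ has the same residue as $v$. By (8), the interaction of $y_1$ with any other variable $y_k$ equals $R(y_1,y_k)$, whatever the role of $k$ in (10). The two residues are therefore
$$\operatorname{Res}v\cdot\prod_{k\ge2}R(y_1,y_k)$$
times $U_{m-1}$ and $W_{m-1}$ respectively. They agree by induction.

*(ii) The pole at $y_1=y_2^*$.* Only terms with $u_1=y_1$ and $u_2=y_2$ contribute. By (8) and (9), the residues are
$$\operatorname{Res}S(hy_1y_2)\cdot v(y_2)v(y_2^*)\prod_{k\ge3}S(hy_2y_k)S(hy_2\bar y_k)$$
times $U_{m-2}$ and $W_{m-2}$ respectively. They again agree.

*(iii) The extra poles of $W_m$.* Put $\xi_r=1/(abcz_r)$, so that $\xi_{r-1}=q\xi_r$. Then
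$$w_r^+(u)=\frac{z_r\,Q(u)}{(1-hu^2)(1-thu^2)}\cdot\frac{1-th\xi_ru}{1-u/\xi_r},\qquad w_r^0(y)=\frac1{[y]-[\xi_{r-1}]},$$
where $Q(u)=(1-hu)(1-abu)(1-acu)(1-bcu)$.

Fix the roles of the indices $2,\dots,m$, and suppose that $r$ of them lie outside $I$. Two of the three corresponding terms have a pole at $y_1=\xi:=\xi_r$. They are the term with $u_1=y_1$ and the term with $1\notin I$. At $y_1=\xi$ they depend on the other variables in the same way, because
$$w_r^+(u)S(h\xi u)=w_{r+1}^+(u)R(u,\xi),\qquad w_r^0(y)R(\xi,y)=w_{r+1}^0(y).$$
The sum of their residues is thus a multiple of
$$C_r\operatorname{Res}_\xi w_r^++C_{r+1}\operatorname{Res}_\xi w_{r+1}^0=-\frac{\xi}{1-h\xi^2}\big(C_rz_rQ(\xi)+C_{r+1}\xi\big).$$
This vanishes, since
$$-\frac{z_rQ(\xi)}{\xi}=\frac{(1-az_r)(1-bz_r)(1-cz_r)}{z_r}\Big(1-\frac d{tz_r}\Big)=\frac{C_{r+1}}{C_r}.$$

It follows that $U_m-W_m$ has no pole in $\mathbb C^\times$.

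Now let $y_1\to0$, again with the other roles fixed. We have
$$S(0)=S(\infty)=1,\qquad R(0,y)=q^{-1},\qquad R(\infty,y)=q,\qquad R(u,0)=1.$$
The three possible roles of $y_1$ multiply the corresponding term of $U_{m-1}$ by
$$a^{-1}q^{-r}+aq^r+(z+z^{-1}-aq^r-a^{-1}q^{-r})=z+z^{-1}.$$
They multiply the corresponding term of $W_{m-1}$ by
$$z_rq^{-r}+z_r^{-1}q^r+0=z+z^{-1}.$$
So $U_m-W_m$ tends to zero at $y_1=0$, and by symmetry at $y_1=\infty$. It therefore vanishes identically. ∎

## 3. Proof of Theorem 1

### 3.1 The formula of van Diejen and Emsiz

For $1\le k\le\lambda_1$ put
$$y_k=q^{k-1}t^{n-1-\mu'_k},\qquad \epsilon_k=1-(\lambda'_k-\mu'_k).$$
Call column $k$ *empty*, *single* or *double* according as $\epsilon_k=1$, $0$ or $-1$. The box of a single column has content $y_k$. The upper and lower boxes of a double column have contents $y_k$ and $y_k/t$.

Put $u_k=y_k$ for an empty column and $u_k=\bar y_k$ for a double column. Let $g_l(x)=(qx;t)_l/(x;t)_l$ for $l\in\mathbb Z$. In this notation, [DE, Theorem 1 and §2.2] states that
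$$K_{\lambda/\mu}(z)=\frac{V}{V'}\;U\big((y_k)_{k:\,\epsilon_k=0}\big),\tag{11}$$
where
$$V=\prod_{\epsilon_k\ne0}v(u_k)\prod_{\substack{j<k\\ \epsilon_j\epsilon_k\ne0}}q^{-1}g_2(hu_ju_k)\prod_{\epsilon_j\ne0,\ \epsilon_k=0}R(u_j,y_k),$$
$$V'=\prod_{\epsilon_k=1}v(y_k)\prod_{\epsilon_k=-1}v(y_k/t)^{-1}\prod_{j<k}q^{-\epsilon_k}\,g_{\epsilon_k+\epsilon_j}(hy_jy_k)\,g_{\epsilon_k-\epsilon_j}(y_k/y_j).$$
To match [DE], take $t_0=a$, reverse the indices and interchange $q$ and $t$ in their Pieri coefficients. Their spectral variables are then $h^{1/2}y_k$, and $1/V'$ is their ratio of principal specializations.

In $V/V'$, each double column contributes $v(\bar y_k)v(y_k/t)$. The other factors come from pairs $j<k$. Write $s=hy_jy_k$ and $\rho=y_k/y_j$. By (7), the pair factors are as follows.

| | $j$ empty | $j$ single | $j$ double |
|---|---|---|---|
| $k$ empty | $1$ | $1$ | $1$ |
| $k$ single | $\sigma(\rho)$ | $1$ | $\sigma(s)$ |
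| $k$ double | $\sigma(\rho)\sigma(\rho/t)$ | $\sigma(s)\sigma(\rho)$ | $\sigma(s)\sigma(s/t)$ |

For example, let $k$ be double and $j$ single. The factor in $V$ is $q/\big(g(s/q)g(\rho/q)\big)$ and the factor in $V'$ is $q/\big(g(s/t)g(\rho/t)\big)$. Their ratio is $\sigma(s)\sigma(\rho)$, since $\sigma(x)=g(x/t)/g(x/q)$.

### 3.2 The nonzero terms

By Proposition 5, we may replace $U$ by $W$ in (11). Encode a term of $W$ by a filling of $\lambda/\mu$. A single box receives $+$ if $u_k=y_k$, receives $-$ if $u_k=\bar y_k$, and receives $0$ if $k\notin I$. Each double column receives $-$ above $+$.

Horizontally adjacent single boxes have contents $y$ and $qy$. If their letters are $(+,-)$, $(+,0)$ or $(0,-)$, the term contains the factor $g(1/q)=0$. No denominator in (10) vanishes, because different columns carry different powers of $q$. So in a nonzero term the letters of the single boxes weakly increase along rows.

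In each row, upper boxes of double columns come first, then single boxes, then lower boxes of double columns. Hence the whole filling is semistandard. A $-$ in row $n$ would force a $-$ in the box $(n,1)$, and $w_r^-(1)=0$. Thus only admissible fillings contribute, and each arises from exactly one term.

We record one property of admissible fillings. Suppose a $0$ lies in row $i$. Since it is alone in its column, boxes of $\lambda/\mu$ to its left lie in rows $\ge i$, and boxes to its right lie in rows $\le i$. Row $i$ has no $+$ to its left and no $-$ to its right. Therefore:

**(★)** Each argument $x/y$ or $x/(ty)$ in the second line of (4) has the form $q^lt^{l'}$, where either $l\ge1$ and $l'\ge0$, or $l,l'\le-1$.

In particular, $g$ is finite and nonzero at these arguments.

### 3.3 The weights

We have $(\bar y)^*=y/t$. So by (9), the factor of a double column equals $w_r^-(y_k)w_r^+(y_k/t)$. Together with the factors from $W$, this gives $C_r$ and all the one-box factors in (4).

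Next take two single boxes, and write their contents with the letter as a subscript. By (7), their factors in $W$ are
$$\begin{aligned}(+,+)&:\ S(hy_+y_+'),&(-,-)&:\ S(hy_-y_-'/t),\qquad (+,-):\ S(y_+/y_-),\\(+,0)&:\ S(y_+/y_0)\frac{g(hy_0y_+)}{g(y_0/(ty_+))},&(-,0)&:\ \frac{g(y_0/y_-)}{g(hy_0y_-/q)}.\end{aligned}$$
These are the pair factors in (4), apart from the extra factors $S(y_+/y_-)$ and $S(y_+/y_0)$.

In (4), a double column and a single box interact through $\sigma(s)$, whichever letter the single box carries. For the letter $0$, the two content ratios cancel and leave $g(s/t)/g(s/q)$. Two double columns interact through $\sigma(s)\sigma(s/t)$. These are exactly the factors in the table that involve $s$.

It remains to match the factors in the table that involve $\rho$, together with the extra factors above, with $\psi_{\lambda/\kappa}\psi_{\kappa/\mu}$. Classify columns as E (empty), L (single, with $-$ or $0$), P (single, with $+$) or D (double). List the type of $k$ first. By (3):

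* $\psi_{\kappa/\mu}$ contributes $\sigma(\rho)$ for each of (L,E), (L,P), (D,E) and (D,P).
* $\psi_{\lambda/\kappa}$ contributes $\sigma(\rho)$, $\sigma(t\rho)$, $\sigma(\rho/t)$ and $\sigma(\rho)$ for (P,E), (P,L), (D,E) and (D,L) respectively.

The (P,L) and (L,P) contributions are the extra factors, since $\sigma(t\rho)=S(\rho)$ and $\sigma(\rho)=S(1/\rho)$. The other contributions reproduce the table. This proves Theorem 1. ∎

## 4. Positivity and limiting cases

### 4.1 Proof of Theorem 2

Let $q,t\in(0,1)$, $0<z\le1$ and $d\le0$. All contents lie in $(0,1]$. Contents outside row $n$, including all those in $T_-$, are at most $t$. We inspect the factors of (4).

*The factors $\psi$.* These are positive, because each argument in (3) is at most $qt$.

*The content ratios.* The function $g$ is positive on $(0,1)$ and on $(1/q,\infty)$. By (★), the factors $g(x/y)$ and $g(x/(ty))$ are positive.

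*The factors that need $d\le0$.* These are
$$z_r-dy,\qquad z_r-dy/t,\qquad 1-d/(tz_l),\qquad 1-dy/(tz_{r-1}),$$
and all are positive.

*The factors $1-hq^j$ from row $n$.* Since $h$ may exceed $1$, these need separate treatment. Consider a box in row $n$ with letter $+$ and content $q^k$. All $k$ boxes to its left carry $0$ or $+$. Collect the factor $(1-hq^k)/(1-hq^{2k})$ from $w_r^+$, and the factor $g(hq^{k+j})$ from its interaction with each of those boxes. The product telescopes:
$$\frac{1-hq^k}{1-hq^{2k}}\prod_{j=0}^{k-1}g(hq^{k+j})=1.$$

*All other factors.* Apart from positive monomials, every remaining numerator and denominator factor has the form $1-\theta$ with $|\theta|<1$. For the pair factors, this uses that two boxes in different columns have $yy'$ divisible by $q$, and that each box outside row $n$ supplies a factor $t$. Nonreal values of $\theta$ occur in conjugate pairs.

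This proves part 1. Together with the symmetry $z\mapsto1/z$, it gives part 2 for $q,t>0$, because the filling $T^\circ$ in which every single box carries $+$ is admissible.

For $T^\circ$ we have $r=0$. After the telescoping above, its weight extends continuously to $q,t\in[0,1)$ and remains strictly positive. The inequality $K_{\lambda/\mu}(z)\ge\operatorname{wt}(T^\circ)$ therefore gives part 2 also when $q=0$ or $t=0$.

If $c=d=0$, each weight is a positive constant times a power of $z$ times $(az,bz;q)_r$. This proves part 3 for $q,t>0$, and the remaining cases follow by continuity. ∎

### 4.2 The $q$-Whittaker limit

**Corollary 6.** For $t=c=d=0$,
$$\begin{aligned}K_{\lambda/\mu}(z)=\sum_\kappa{}& z^{|\lambda|+|\mu|-2|\kappa|}\,(az,bz;q)_{\kappa_n}\,(abq^{\kappa_n};q)_{\lambda_n-\kappa_n}\\&\times\prod_{i=1}^n\binom{\lambda_i-\lambda_{i+1}}{\lambda_i-\kappa_i}_q\ \prod_{i=1}^{n-1}\binom{\kappa_i-\kappa_{i+1}}{\kappa_i-\mu_i}_q.\end{aligned}$$
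Here $\lambda_{n+1}=0$, and the sum is over $\kappa$ such that $\kappa/\mu$ and $\lambda/\kappa$ are horizontal strips.

*Proof.* For $c=d=0$ we have
$$w_r^+=(1-aby)z_r,\quad w_r^-=\frac{1-y}{z_r},\quad w_r^0=y,\quad C_r=z^{-r}q^{-\binom r2}(az,bz;q)_r.$$
Let $t\to0$ with $q>0$. By (★), the pair factors have finite limits. So a filling survives only if all its zeros lie in row $n$. Such fillings correspond bijectively to the partitions $\kappa$ in the sum.

For them $r=\kappa_n$, and the product of the contents of the zeros is $q^{\binom r2}$. Each factor $g(x/y)$ or $g(x/(ty))$ tends to $q$, which cancels the powers of $q$ in the factors $z_r^{\pm1}$. Finally, the $\psi$'s become the displayed $q$-binomial products. The case $q=0$ follows by continuity. ∎

For $a=b=0$, after $z\mapsto1/z$, this is the formula conjectured in [N]. Setting also $q=0$ gives King's formula.

### 4.3 The Macdonald limit

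Let $q,t>0$. Fix $\lambda,\mu$ and let $n\to\infty$. All contents tend to zero while their ratios stay fixed. Fillings that contain a $0$ then have weight tending to zero, and $w_0^\pm\to z^{\pm1}$. Hence
$$\lim_{n\to\infty}K_{\lambda/\mu}(z)=\sum_\kappa\psi_{\lambda/\kappa}\psi_{\kappa/\mu}\,z^{|\lambda|+|\mu|-2|\kappa|}=P_{\lambda/\mu}(z,z^{-1};q,t).\tag{12}$$
The sum is Macdonald's tableau formula for the skew polynomial.

## 5. Proof of Theorem 3

We first record a bound. Let
$$\delta_n=\prod_i(1-x_i^2)\prod_{i<j}(1-x_ix_j)(1-x_i/x_j).$$
The ratio $\Delta_n/|\delta_n|^2$ is continuous and positive on $\mathbb T^n$. So $\|F\|$ is comparable to the Haar $L^2$ norm of $\delta_nF$. We have $\|K_\lambda\|\le\|m_\lambda\|$, and $\delta_nK_\lambda$ has a coefficient equal to $\pm1$. Therefore, for fixed $n$ and fixed parameters,
$$\|K_\lambda\|\asymp1,\qquad |M_F(\mu,\lambda)|\le\text{const}\cdot\sup|F|,\tag{13}$$
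uniformly in $\lambda$ and $\mu$.

The class of $F$ with $M_F\ge0$ is closed under uniform limits. By Parseval's identity it is also closed under products. Since $e^{\gamma x}=\lim(1+\gamma x/k)^k$, the direct implication reduces to a single $\beta$ and a single $\alpha$. By continuity we may assume $q,t>0$.

### 5.1 A single $\beta$

Let $K^\dagger$ denote the Koornwinder polynomials with parameters $(t,q;-a,-b,-c,-d)$. By (+), these parameters satisfy (−). Write $n^N-\lambda'$ for the complement of $\lambda'$ in the rectangle $(n^N)$. Mimachi's identity [Mi, Theorem 2.1], after $z_j\mapsto-z_j$, reads
$$\prod_{i=1}^n\prod_{j=1}^N(x_i+x_i^{-1}+z_j+z_j^{-1})=\sum_{\lambda\subset(N^n)}K_\lambda(x)\,K^\dagger_{n^N-\lambda'}(z_1,\dots,z_N).$$
Compare this identity for $N$ and $N-1$, using (1). For $N>\mu_1$ we obtain
$$\prod_{i=1}^n(x_i+x_i^{-1}+z+z^{-1})\;K_\mu(x)=\sum_\lambda K^\dagger_{(n^N-\lambda')/(n^{N-1}-\mu')}(z)\,K_\lambda(x).\tag{14}$$
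The coefficients are nonnegative for $z>0$, by Theorem 2. This settles the case of one $\beta$, because
$$(1+\beta x)(1+\beta/x)=\beta\,(x+x^{-1}+\beta+\beta^{-1}).$$

### 5.2 A single $\alpha$

Put
$$A(u;x)=\frac{(1-au)(1-bu)(1-cu)(1-du)}{(1-u^2)(1-qu^2)}\prod_j\frac{(1-tux_j)(1-tu/x_j)}{(1-ux_j)(1-u/x_j)}.$$
Let $\mathcal T_i$ be the shift $x_i\mapsto qx_i$. Koornwinder's operator in $N$ variables is
$$D=\sum_{i=1}^N\sum_\pm A\big(x_i^{\pm1};(x_j)_{j\ne i}\big)(\mathcal T_i^{\pm1}-1).$$
It satisfies $DK_\nu=E_\nu K_\nu$ [Ko], where
$$E_\nu=\sum_i\Big(q^{-1}abcd\,t^{2N-i-1}(q^{\nu_i}-1)+t^{i-1}(q^{-\nu_i}-1)\Big).$$

**Lemma 7.** For $\mu\in\Lambda_n$ and $|u|<1$, in $L^2(\Delta_n)$,
$$\lim_{L\to\infty}u^LK_{(L,\mu)}(x_1,\dots,x_n,u)=B(u)\,K_\mu(x)\prod_{i=1}^n\frac{(tux_i^{\pm1};q)_\infty}{(ux_i^{\pm1};q)_\infty},$$
where $B(u)=(au,bu,cu,du;q)_\infty/(u^2;q)_\infty$.

*Proof.* Let $F_L(x,u)=u^LK_{(L,\mu)}(x,u)$, which is a polynomial in $u$.

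By (11), the degree of $K_{(L,\mu)/\lambda}$ in $u+u^{-1}$ is at most the number of single columns. That number equals $L$ only for $\lambda=\mu$, and then the polynomial is monic. Hence $F_L(x,0)=K_\mu(x)$.

By (13) in $n+1$ variables, the function
$$\delta_n(x)\,(1-u^2)\prod_i(1-ux_i)(1-u/x_i)\,F_L(x,u)$$
has bounded Haar $L^2$ norm on $\mathbb T^{n+1}$. Its Taylor coefficients in $u$ are thus bounded in $L^2(\mathbb T^n)$. It follows that $\|F_L(\cdot,u)\|$ is bounded uniformly in $L$, and locally uniformly in $|u|<1$. It therefore suffices to prove convergence of each Taylor coefficient of $F_L$.

By triangularity, the coefficient of $u^k$ in $F_L$ involves only monomials $x^\eta$ with $\sum_i|\eta_i|\le|\mu|+k$. It is a bounded sequence in a fixed finite-dimensional space. Let $F$ be any coefficientwise subsequential limit of $F_L$.

Multiply the eigenvalue equation for $K_{(L,\mu)}$ by $q^Lu^L$. For generic $x$, all coefficients of $D$ are holomorphic at $u=0$. Also $q^LE_{(L,\mu)}\to1$. Every term of $D$ other than the shift $u\mapsto qu$ retains a factor $q^L$, so it tends to zero coefficientwise. We obtain
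$$F(x,u)=A(u;x)\,F(x,qu).$$
The unique power series solution with $F(x,0)=K_\mu(x)$ is $K_\mu(x)\prod_{k\ge0}A(q^ku;x)$. This is the stated limit. ∎

Take $\phi(x)=(t\alpha x;q)_\infty/(\alpha x;q)_\infty$ with $0<\alpha<1$. Then $B(\alpha)>0$, and Lemma 7 and Theorem 2 give
$$M_f^{(n)}(\mu,\lambda)=B(\alpha)^{-1}\lim_{L\to\infty}\alpha^LK_{(L,\mu)/\lambda}(\alpha)\ge0.$$
This completes the direct implication.

### 5.3 The converse

*Step 1: move away from the wall.* Let $P_\lambda$ denote the Macdonald Laurent polynomials in $n$ variables. They are orthogonal for the torus scalar product $\langle\,,\rangle'_n$ of [Mac, VI.9]. Define $M_F^A$ as in (2) using this basis and scalar product. We claim that for every continuous invariant $F$,
$$\lim_{L\to\infty}M_F\big(\mu+(L^n),\lambda+(L^n)\big)=M_F^A(\mu,\lambda).\tag{15}$$

First let $F=\prod_i(x_i+x_i^{-1}+z+z^{-1})$ with $0<z\le1$. In (14), shift $\lambda$ and $\mu$ by $(L^n)$, and replace $N$ by $N+L$. The complementary partitions only acquire zero parts. By (12), the limit in (15) is
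$$P_{(n^N-\lambda')/(n^{N-1}-\mu')}(z,z^{-1};t,q).$$
The dual Cauchy identity [Mac, VI (5.4)] can be written as
$$\prod_{i\le n,\ j\le N}(x_i+z_j)=\sum_\lambda P_\lambda(x;q,t)\,P_{n^N-\lambda'}(z_1,\dots,z_N;t,q).$$
Compare it for $N+1$ and $N-1$, and use $F=\prod_ix_i^{-1}(x_i+z)(x_i+z^{-1})$. This shows that the limit equals $M_F^A(\mu,\lambda)$.

These functions $F$ generate the algebra of invariant Laurent polynomials, and their matrices are banded. So (15) holds on that algebra. It extends to continuous $F$ by (13) and uniform approximation.

*Step 2: let the number of variables grow.* Suppose $M_f^{(n)}\ge0$ for every $n$. Put $\Phi=\prod_i\phi(x_i)$, so that $F=|\Phi|^2$ on the torus. By (15) with $\mu=\varnothing$,
$$\langle\Phi,P_\lambda\Phi\rangle'_n\ge0\qquad\text{for all }n\ge\ell(\lambda).$$
Define a real specialization $\tau$ of the algebra of symmetric functions by
$$\log\phi(x)=\sum_{k\ge1}\frac{1-t^k}{1-q^k}\,\frac{p_k(\tau)}k\,x^k.$$
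The numbers $p_k(\tau)$ decay exponentially. Hence $\Phi$ and $P_\lambda\Phi$, viewed as symmetric series, have finite norm for Macdonald's scalar product $\langle\,,\rangle_{q,t}$. The series $\Phi$ is the Cauchy kernel specialized at $\tau$, so
$$\langle\Phi,P_\lambda\Phi\rangle_{q,t}=P_\lambda(\tau)\,\langle\Phi,\Phi\rangle_{q,t}.$$
By [Mac, VI.9, Example 1], for $\ell(\nu)\le n$,
$$\frac{\langle P_\nu,P_\nu\rangle'_n}{\langle1,1\rangle'_n\,\langle P_\nu,P_\nu\rangle_{q,t}}=\prod_{(i,j)\in\nu}\frac{1-q^{j-1}t^{n-i+1}}{1-q^jt^{n-i}}.$$
This ratio tends to $1$ as $n\to\infty$, and it is at most $\prod_{j\ge1,\,i\ge0}(1-q^jt^i)^{-1}$. Expand $\Phi$ and $P_\lambda\Phi$ in the $P_\nu$ and apply dominated convergence. We obtain $P_\lambda(\tau)\ge0$ for every $\lambda$.

*Step 3.* Matveev's theorem [Mat] (Kerov's conjecture) states that a specialization is nonnegative on all $P_\lambda$ exactly when its generating function $\phi$ has the form (5), with $\gamma\ge0$ and nonnegative summable $\alpha_j,\beta_j$. Since $\phi$ has no zeros or poles in the closed unit disc, all $\alpha_j$ and $\beta_j$ are less than $1$. ∎

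## 6. Proof of Theorem 4

The Pieri expansion must first be extended from the torus to positive real points.

**Lemma 8.** Let $\varrho\ge1$. Let $F$ be invariant and holomorphic near $\{\varrho^{-1}\le|x_i|\le\varrho\}$. Then
$$\sum_\lambda M_F(\mu,\lambda)K_\lambda(x)=F(x)K_\mu(x),$$
and the convergence is absolute and uniform on that set.

*Proof.* Enlarging $\varrho$ slightly, assume $\varrho>1$.

The symplectic characters $sp_\nu$ are orthonormal for a constant multiple of $|\delta_n|^2$. By (13), $K_\lambda$ is a combination of the $sp_\nu$ with $|\nu|\le|\lambda|$ and with uniformly bounded coefficients. On the given set, $|sp_\nu(x)|\le sp_\nu(1,\dots,1)\varrho^{|\nu|}$. By Weyl's dimension formula, $|K_\lambda(x)|$ is at most $\varrho^{|\lambda|}$ times a polynomial in $|\lambda|$.

The polynomial $K_\lambda$ is orthogonal to every $m_\nu$ with $|\nu|<|\lambda|$. Truncate the Laurent series of $FK_\mu$ at that degree. Cauchy's estimates and (13) then give $M_F(\mu,\lambda)=O(\varrho_1^{-|\lambda|})$ for some $\varrho_1>\varrho$.

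So the series converges absolutely and uniformly. Its sum agrees with $FK_\mu$ on the torus, and hence on the whole set. ∎

For an allowed $f$, define
$$\mathsf P_n(\lambda,\nu)=\frac{M_f^{(n)}(\lambda,\nu)\,K_\nu(x_1,\dots,x_n)}{f(x_1)\cdots f(x_n)\,K_\lambda(x_1,\dots,x_n)},\qquad \mathsf L_n(\lambda,\mu)=\frac{K_{\lambda/\mu}(x_n)\,K_\mu(x_1,\dots,x_{n-1})}{K_\lambda(x_1,\dots,x_n)}.$$
Theorems 2 and 3 show that these kernels are well defined and nonnegative. By Lemma 8 and (1), they are stochastic.

Apply Lemma 8 at the points $(y,x_n)$ with $y\in\mathbb T^{n-1}$, and take the coefficient of $K_\mu(y)$. This gives
$$\sum_\nu M_f^{(n)}(\lambda,\nu)K_{\nu/\mu}(x_n)=f(x_n)\sum_\kappa K_{\lambda/\kappa}(x_n)M_f^{(n-1)}(\kappa,\mu),$$
which is the intertwining relation
$$\mathsf P_n\mathsf L_n=\mathsf L_n\mathsf P_{n-1}.\tag{16}$$

*Part 1.* The measure (6) equals $\mathsf P_N(\varnothing,\lambda^N)\prod_n\mathsf L_n(\lambda^n,\lambda^{n-1})$. It is therefore a probability measure, and (16) gives consistency.

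*Part 2.* We use the sequential construction of Diaconis–Fill [DF] and Borodin–Ferrari [BF]. Form $\mathsf P_n$ from $\tilde f$. The update has transition probability
$$\prod_{n=1}^N\frac{\mathsf P_n(\lambda^n,\nu^n)\,\mathsf L_n(\nu^n,\nu^{n-1})}{(\mathsf P_n\mathsf L_n)(\lambda^n,\nu^{n-1})}.$$
By (16), each denominator that is reached is at least
$$\mathsf L_n(\lambda^n,\lambda^{n-1})\,\mathsf P_{n-1}(\lambda^{n-1},\nu^{n-1})>0.$$
So the step is well defined.

Multiply the transition probability by $\prod_n\mathsf L_n(\lambda^n,\lambda^{n-1})$, and sum successively over $\lambda^1,\dots,\lambda^{N-1}$. By (16), each summation cancels one denominator. The result is
$$\mathsf P_N(\lambda^N,\nu^N)\prod_n\mathsf L_n(\nu^n,\nu^{n-1}).$$
Since $M_f^{(N)}M_{\tilde f}^{(N)}=M_{f\tilde f}^{(N)}$, the step sends $\mathbb P_f$ to $\mathbb P_{f\tilde f}$.

The same identity is the Rogers–Pitman criterion [RP] for level $N$ to be Markov with kernel $\mathsf P_N$. The first $n$ levels evolve autonomously, so the conclusion holds for every level.

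*Part 3.* Apply Lemma 8 with $\mu=\varnothing$ and $\varrho$ slightly larger than $q^{-k}\max_ix_i^{\pm1}$. Near the given point, $D^k$ can be applied term by term at generic $x$. Since $|E_\lambda|=O(q^{-|\lambda|})$, the estimates in Lemma 8 show that the resulting series converges locally uniformly. The identity therefore extends by continuity to the given point. Dividing by $\prod_if(x_i)$ gives the formula. ∎

**Remark.** Take $t=a=b=c=d=0$ and $\phi(x)=e^{sx}$. By Corollary 6, the polynomials in [N] are the $K_\lambda$. Her Pieri identity then shows that $\mathsf P_n$ is the time-$s$ transition matrix of the shape in the dynamics of [N, Chapters 4 and 5]. The formula for their law in [N, Chapter 6] was conditional on her conjecture and on a convergence statement proved there only for $n=1$. Corollary 6 and Lemma 8 supply both.
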